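\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\gro}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf 1}

\title{Growth and co-amenability in hyperbolic groups:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Coulon, Dal'Bo and Sambusetti: if $G$ acts properly and cocompactly on a geodesic hyperbolic space, then a subgroup has the same exponential growth rate as $G$ exactly when it is co-amenable.
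For this, we count the elements of $G$ that avoid a given pattern, and deduce a quadratic inequality for the norm of the Poincar\'e series in the quasi-regular representation.
No coding, boundary measure, ergodic theorem or ultra-limit is involved.
The estimates are uniform in the subgroup, so they also give the growth gap for groups with property~(T).
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a group acting properly by isometries on a metric space $(X,d)$ with a base point $o$.
The \emph{exponential growth rate} of a subgroup $H$ is
\[
	\omega_H=\limsup_{r\to\infty}\frac1r\ln\#\{h\in H : d(o,ho)\le r\}.
\]
One says that $H$ is \emph{co-amenable} in $G$ if the coset space $H\backslash G$ carries a $G$-invariant mean.
For a normal subgroup, this means that $G/H$ is amenable.

The two notions were first linked by Grigorchuk \cite{Gri} and Cohen \cite{Coh}.
Relying on Kesten's criterion \cite{Kes}, they showed that a normal subgroup of a free group, acting on its standard Cayley tree, has full growth rate exactly when the quotient is amenable.
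Brooks \cite{Bro} found a Riemannian counterpart using the Laplacian.
Roblin \cite{Rob} proved that co-amenable normal subgroups have full growth rate in any discrete group of isometries of a $\operatorname{CAT}(-1)$ space.
The converse is harder.
It was obtained through symbolic dynamics by Stadlbauer \cite{Sta} for essentially free Kleinian groups, and by Dougall and Sharp \cite{DS} for convex-cocompact groups in pinched negative curvature.
Coulon, Dal'Bo and Sambusetti \cite{CDS} then proved the following statement when $X$ is a Cayley graph of $G$ or a $\operatorname{CAT}(-1)$ space.

\begin{theo}\label{thm:main}
Let $G$ be a group acting properly and cocompactly by isometries on a geodesic Gromov hyperbolic space $X$.
A subgroup $H$ of $G$, normal or not, is co-amenable if and only if $\omega_H=\omega_G$.
\end{theo}

Their proof codes a geodesic flow by a subshift of finite type, selects an irreducible component that sees the whole group, and studies twisted transfer operators with the help of ultra-limits.
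A second proof, due to Coulon, Dougall, Schapira and Tapie \cite{CDST}, covers all strongly positively recurrent actions on proper hyperbolic spaces, and hence Theorem~\ref{thm:main} as stated.
It dispenses with coding.
Instead, it builds an operator-valued Patterson--Sullivan measure on an ultra-limit of Hilbert spaces and invokes the ergodicity of the Bowen--Margulis current.
Boucher \cite{Bou} proved a version for positive representations and strongly hyperbolic metrics, which also rests on double ergodicity.

The purpose of this note is to prove Theorem~\ref{thm:main} by direct counting.
From the theory of hyperbolic groups we use only the four point inequality and the basic dichotomy between elementary and non-elementary groups.
Even the purely exponential growth of balls is not needed.
We do not treat the non-cocompact actions of \cite{CDST}, and the criterion of \cite{CDS} for transfer operators is neither used nor reproved.

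As in \cite{CDS,CDST}, the difficult implication comes in a uniform form.
Recall that a vector $\phi$ in a unitary representation $\lambda$ is \emph{$(F,\epsilon)$-invariant} if $\norm{\lambda(s)\phi-\phi}<\epsilon\norm\phi$ for every $s\in F$.

\begin{theo}\label{thm:uniform}
Let $G$ and $X$ be as in Theorem~\ref{thm:main}.
For every finite subset $F$ of $G$ and every $\epsilon>0$ there is $\eta>0$ such that, whenever a subgroup $H$ satisfies $\omega_H>\omega_G-\eta$, the representation of $G$ on $\ell^2(H\backslash G)$ has an $(F,\epsilon)$-invariant vector.
\end{theo}

We thus recover the extension of Corlette's gap theorem \cite{Cor} obtained in \cite{CDS}.

\begin{theo}\label{thm:T}
Let $G$ and $X$ be as in Theorem~\ref{thm:main}, and suppose that $G$ has Kazhdan's property~(T).
There is $\eta>0$ such that $\omega_H\le\omega_G-\eta$ for every subgroup $H$ of infinite index.
\end{theo}

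Here is an outline of the argument.
Let $\lambda$ be the representation of $G$ on $\ell^2(H\backslash G)$, and for $t>\omega_G$ let $Q(t)$ be the norm of $\sum_g e^{-td(o,go)}\lambda(g)$.
If $Q$ stays bounded as $t$ decreases to $\omega_G$, then $\omega_H<\omega_G$ (Proposition~\ref{prop:gap}).
To bound $Q$, fix an element $s$ of length about $n$.
Every $g\in G$ either factors almost geodesically as $xsy$, or avoids $s$.
The Poincar\'e series of the elements avoiding $s$ is $O(ne^{tn})$ (Proposition~\ref{prop:avoid}).
Averaging over $s$ with respect to a probability measure $\nu$, we find
\[
	Q(t)\lesssim ne^{tn}+e^{-tn}\norm{\lambda(\nu)}\,Q(t)^2 .
\]
The two exponentials cancel in the discriminant.
So this inequality forbids an interval of values for $Q(t)$ as soon as $n\norm{\lambda(\nu)}$ is small, and $Q$ is then bounded by continuity.
If $H$ is not co-amenable, a random walk provides measures for which $\norm{\lambda(\nu)}$ is exponentially small in $n$, which is more than enough.

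Several ingredients are borrowed.
The operator-valued Poincar\'e series comes from \cite{CDST}.
Lemma~\ref{lem:connect} is a form of the extension lemma of Arzhantseva and Lysenok \cite{AL} and Yang \cite{Yan}, and Yang also showed that elements avoiding a fixed pattern have smaller growth rate.
Our count of these elements imitates the Kraft--McMillan inequality and the method of Guibas and Odlyzko \cite{GO} for words.
Proposition~\ref{prop:gap} is an analogue of the Aizenman--Newman bound in percolation, in the operator form given by Hutchcroft \cite{Hut}.
The continuity argument is the bootstrap familiar from the lace expansion \cite{Sla}.
To our knowledge, the quadratic inequality and its application to growth rates are new.

\section{Preliminaries}

\subsection{Hyperbolic geometry}

\paragraph{Gromov products.}
From now on $G$ and $X$ are as in Theorem~\ref{thm:main}.
For $x,y\in X$ let $\gro xy=\frac12\bigl(d(o,x)+d(o,y)-d(x,y)\bigr)$.
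We fix $\delta\ge0$ such that
\begin{equation}\label{eq:hyp}
	\gro xz\ge\min\{\gro xy,\gro yz\}-\delta,\qquad\forall x,y,z\in X.
\end{equation}
For $g,g'\in G$ we write $|g|=d(o,go)$ and $\gro g{g'}=\gro{go}{g'o}=\frac12\bigl(|g|+|g'|-|g^{-1}g'|\bigr)$.

\paragraph{Group action.}
By properness, the ball $B(r)=\{g\in G:|g|\le r\}$ is finite.
For an integer $n\ge0$ we call $S(n)=\{g\in G:n\le|g|<n+1\}$ a \emph{sphere}.
By cocompactness, there is $D\ge 0$ such that every point of $X$ lies within distance $D$ of the orbit $Go$.
The group $G$ is hyperbolic and $\omega_G$ is finite.
We use the following classical dichotomy, see \cite[Section~8.2]{Gro} or \cite[Chapitre~8]{GH}.
\begin{enumerate}
	\item Either $G$ is \emph{elementary}, that is, finite or virtually infinite cyclic.
	\item Or $\omega_G>0$, and there are $g_1,g_2,g_3\in G$ such that the six sequences $(g_i^{\pm n}o)_{n\ge 0}$ converge to six distinct points of $\partial X$.
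\end{enumerate}
In the first case $G$ is amenable, so all its subgroups are co-amenable, and all growth rates vanish.
If moreover $G$ has property~(T), then it is finite.
The three theorems are therefore clear in this case, and \emph{we assume from now on that $G$ is non-elementary}.

\paragraph{Products without cancellation.}

\begin{lemm}\label{lem:connect}
There is a set $U\subset G$ with three elements such that for all $a,b\in G$, some $u\in U$ satisfies $|aub|\ge|a|+|b|$.
\end{lemm}

\begin{proof}
Since the six limit points are distinct, there is $N\ge 0$ with $\gro{g_i^n}{g_j^n}\le N$ for all $i\neq j$ and $n\in\mathbb Z$.
Let $U=\{g_1^n,g_2^n,g_3^n\}$, where $n$ is so large that these elements are distinct and have length greater than $4N+6\delta$.
By \eqref{eq:hyp}, at most one $u\in U$ satisfies $\gro{a^{-1}}u>N+\delta$, and at most one satisfies $\gro{u^{-1}}b>N+\delta$.
Choose $u$ satisfying neither.
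Then $\gro{ub}u=|u|-\gro{u^{-1}}b>N+2\delta$.
Applying \eqref{eq:hyp} to $a^{-1}$, $ub$ and $u$ gives $\gro{a^{-1}}{ub}\le N+2\delta$.
Hence
\[
	|aub|=|a|+|u|+|b|-2\gro{u^{-1}}b-2\gro{a^{-1}}{ub}\ge|a|+|b|.\qedhere
\]
\end{proof}

For each pair $(a,b)$ we choose such a $u$ and write $a\star b=aub$.
With $R=\max_{u\in U}|u|$, we have
\begin{equation}\label{eq:star}
	|a|+|b|\le|a\star b|\le|a|+|b|+R.
\end{equation}

\paragraph{Prefixes.}
We say that $x\in G$ is a \emph{prefix} of $g\in G$ if $|x|+|x^{-1}g|\le|g|+2R$, or equivalently if $\gro xg\ge|x|-R$.
Let $K=2R+2\delta$.

\begin{lemm}\label{lem:prefix}
If $x$ and $y$ are prefixes of $g$ with $|x|\le|y|$, then $|x^{-1}y|\le|y|-|x|+K$.
In particular, $g$ has at most $\#B(K+1)$ prefixes whose length lies in a given interval of length~$1$.
\end{lemm}

\begin{proof}
By \eqref{eq:hyp} we have $\gro xy\ge|x|-R-\delta$, which is the stated inequality.
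Two prefixes with lengths in the same unit interval therefore satisfy $x^{-1}y\in B(K+1)$.
\end{proof}

\subsection{Quasi-regular representations}

Let $H$ be a subgroup of $G$ and $Y=H\backslash G$.
The formula $[\lambda(g)\phi](y)=\phi(yg)$ defines a unitary representation $\lambda$ of $G$ on $\ell^2(Y)$.
By the Hulanicki--Reiter criterion, $H$ is co-amenable if and only if $\lambda$ has an $(F,\epsilon)$-invariant vector for every finite $F\subset G$ and every $\epsilon>0$, see \cite{Eym}.

For $f\in\ell^1(G)$ let $\lambda(f)=\sum_gf(g)\lambda(g)$.
Then $\lambda(f*f')=\lambda(f)\lambda(f')$, where $*$ denotes convolution.
If $0\le f\le f'$, then $|\lambda(f)\phi|\le\lambda(f')|\phi|$ pointwise, so
\begin{equation}\label{eq:monotone}
	\norm{\lambda(f)}\le\norm{\lambda(f')}.
\end{equation}
Moreover, for $f\ge0$,
\begin{equation}\label{eq:bounds}
	\sum_{h\in H}f(h)\le\norm{\lambda(f)}\le\sum_{g\in G}f(g).
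\end{equation}
Indeed, the left hand side is the diagonal entry of $\lambda(f)$ at the coset $H$.
If $H$ is co-amenable, applying $\lambda(f)$ to almost invariant vectors shows that the second inequality is an equality.

\subsection{Poincar\'e series}

Let $f_t(g)=e^{-t|g|}$, and let $\mathcal P_E(t)=\sum_{g\in E}f_t(g)$ for $E\subset G$.
For a subgroup $H$, the series $\mathcal P_H(t)$ converges if $t>\omega_H$ and diverges if $0<t<\omega_H$.
We abbreviate $\omega=\omega_G$ and work on the interval
\[
	I=(\omega,\omega+1].
\]
For $t\in I$ we put
\[
	Q_H(t)=\norm{\lambda(f_t)}.
\]
We have $Q_H\le\mathcal P_G$ by \eqref{eq:bounds}.
The function $Q_H$ is continuous on $I$, because $t\mapsto f_t$ is continuous from $I$ to $\ell^1(G)$.

\section{Elements avoiding a pattern}

\begin{defi}
Let $s,g\in G$.
We say that $g$ \emph{contains} $s$ if $g=xsy$ for some $x,y\in G$ with
\[
	|x|+|s|+|y|\le|g|+K+R.
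\]
We denote by $A(s)$ the set of elements of $G$ that do not contain $s$.
\end{defi}

The next estimate comes from a simple observation on words.
If $a$ does not contain $s$, then the first occurrence of $s$ in $asb$ locates the end of $a$, up to an error of $|s|$.

\begin{prop}\label{prop:avoid}
There is $C_0>0$ such that for every $s\in G$ and every $t\in I$,
\[
	\mathcal P_{A(s)}(t)\le C_0(|s|+1)e^{t|s|}.
\]
\end{prop}

\begin{proof}
Define $\Phi\colon A(s)\times G\to G$ by $\Phi(a,b)=(a\star s)\star b$.
We claim that every fibre of $\Phi$ has at most
\[
	m=3(|s|+R+1)\,\#B(K+1)
\]
elements.

Suppose that $\Phi(a,b)=g$.
Write $a\star s=aus$ and $g=ausvb$ with $u,v\in U$.
By \eqref{eq:star},
\begin{equation}\label{eq:length}
	|a|+|s|+|b|\le|g|\le|a|+|s|+|b|+2R.
\end{equation}
The first inequality shows that both $a$ and $aus$ are prefixes of $g$.
It also shows that the fibre over $g$ is finite, so we may assume that $|a|$ is minimal in this fibre.

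Let $(a',b')$ be any element of the same fibre.
Then $a'$ is a prefix of $g$ as well.
Assume that $|a'|\ge|aus|$.
By Lemma~\ref{lem:prefix} and \eqref{eq:star}, the element $y=(aus)^{-1}a'$ satisfies
\[
	|y|\le|a'|-|aus|+K\le|a'|-|a|-|s|+K.
\]
Thus $a'=(au)sy$ with $|au|+|s|+|y|\le|a'|+K+R$, which contradicts $a'\in A(s)$.
Consequently
\[
	|a|\le|a'|<|aus|\le|a|+|s|+R.
\]
By Lemma~\ref{lem:prefix}, this leaves at most $(|s|+R+1)\,\#B(K+1)$ possibilities for $a'$.
Once $a'$ is known, $b'$ is one of the three elements of $U^{-1}(a'\star s)^{-1}g$.
The claim follows.

The second inequality in \eqref{eq:length} and the claim give
\[
	e^{-t(|s|+2R)}\,\mathcal P_{A(s)}(t)\,\mathcal P_G(t)
	\le\sum_{(a,b)\in A(s)\times G}e^{-t|\Phi(a,b)|}
	\le m\,\mathcal P_G(t).
\]
Since $t>\omega$, we can divide by $\mathcal P_G(t)$.
We get the result with $C_0=3(R+1)e^{2R(\omega+1)}\,\#B(K+1)$.
\end{proof}

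\section{The twisted Poincar\'e series}

This section contains the proofs of the three theorems, except for the easy implication of Theorem~\ref{thm:main}, which is proved in Appendix~\ref{app}.
No constant in this section depends on the subgroup $H$.

\subsection{Bounded norm gives a growth gap}

\begin{prop}\label{prop:gap}
For every $M>0$ there is $\eta>0$ such that any subgroup $H$ with $Q_H\le M$ on $I$ satisfies $\omega_H\le\omega-\eta$.
\end{prop}

\begin{proof}
Let $L=2D+1$.
Given $h\in H$, mark the points of a geodesic from $o$ to $ho$ whose distance to $o$ is a multiple of $L$.
Their number $m=m(h)$ exceeds $|h|/L$.
Choose $x_1,\dots,x_m\in G$ such that $x_io$ lies within distance $D$ of the $i$-th marked point.
These elements are distinct, as $L>2D$.
Each choice of indices $i_1<\dots<i_k$ yields a different factorization
\[
	h=x_{i_1}\cdot(x_{i_1}^{-1}x_{i_2})\cdots(x_{i_k}^{-1}h)
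\]
into $k+1$ factors, of total length at most $|h|+2kD$.
Hence for $t\in I$ and $k\ge0$,
\[
	f_t^{*(k+1)}(h)\ge\binom{m(h)}{k}e^{-2kD(\omega+1)}f_t(h).
\]
By \eqref{eq:bounds}, the sum over $h\in H$ of the left hand side is at most $M^{k+1}$.
Let $\kappa=e^{-2D(\omega+1)}/(2M)$.
Dividing by $(2M)^k$ and summing over $h$ and $k$, we obtain
\[
	\sum_{h\in H}(1+\kappa)^{m(h)}e^{-t|h|}\le\sum_{k\ge0}\frac{M^{k+1}}{(2M)^k}=2M.
\]
Let $\eta=\min\{\omega,\,L^{-1}\ln(1+\kappa)\}$.
Then $\mathcal P_H(t-\eta)$ is finite, so $\omega_H\le t-\eta$ for every $t\in I$.
\end{proof}

\subsection{A quadratic inequality}

\begin{prop}\label{prop:quad}
There is $C\ge\mathcal P_G(\omega+1)$ with the following property.
Let $H$ be a subgroup of $G$ and $\nu$ a probability measure on a sphere $S(n)$.
Then $q(t)=e^{-tn}Q_H(t)$ satisfies
\begin{equation}\label{eq:quad}
	q(t)\le C(n+1)+C\norm{\lambda(\nu)}\,q(t)^2,\qquad\forall t\in I.
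\end{equation}
\end{prop}

\begin{proof}
Let $s\in S(n)$.
If $g$ contains $s$, then $g=xsy$ with $f_t(g)\le e^{t(K+R-n)}f_t(x)f_t(y)$.
Therefore the inequality
\[
	f_t\le\one_{A(s)}f_t+e^{t(K+R-n)}\,f_t*\one_{\{s\}}*f_t
\]
holds at every point of $G$.
Averaging over $s$ gives
\[
	f_t\le\sum_s\nu(s)\one_{A(s)}f_t+e^{t(K+R-n)}\,f_t*\nu*f_t.
\]
We apply $\lambda$ and take norms.
By \eqref{eq:monotone}, \eqref{eq:bounds} and Proposition~\ref{prop:avoid},
\[
	Q_H(t)\le C_0(n+2)e^{t(n+1)}+e^{t(K+R-n)}\norm{\lambda(\nu)}\,Q_H(t)^2.
\]
Multiplying by $e^{-tn}$ yields \eqref{eq:quad} with $C=\max\bigl\{2C_0e^{\omega+1},\ e^{(\omega+1)(K+R)},\ \mathcal P_G(\omega+1)\bigr\}$.
\end{proof}

\begin{coro}\label{cor:bounded}
In the same setting, if $4C^2(n+1)\norm{\lambda(\nu)}<1$, then
\[
	Q_H(t)\le2C(n+1)e^{(\omega+1)n},\qquad\forall t\in I.
\]
\end{coro}

\begin{proof}
If we had $q(t)=2C(n+1)$, the right hand side of \eqref{eq:quad} would be smaller than $2C(n+1)$.
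So $q$ never takes this value.
On the other hand, $q$ is continuous on $I$ and $q(\omega+1)\le\mathcal P_G(\omega+1)\le C$.
Hence $q<2C(n+1)$ on all of $I$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We may assume that $1\in F$ and $\epsilon\le1$.
Let $\mu$ be the uniform probability measure on $F$ and let $\ell$ be a positive integer with $F\subset B(\ell)$.
Put $\rho=1-\epsilon^2/(4\,\#F)$ and fix an integer $k\ge1$ such that
\[
	4C^2(k\ell+1)^2\rho^k<1.
\]
The measure $\mu^{*k}$ is carried by the spheres $S(0),\dots,S(k\ell)$.
One of them, say $S(n)$, has mass at least $1/(k\ell+1)$.
Let $\nu$ be the normalized restriction of $\mu^{*k}$ to $S(n)$, so that $\nu\le(k\ell+1)\mu^{*k}$.
Finally, let $\eta$ be given by Proposition~\ref{prop:gap} for $M=2C(n+1)e^{(\omega+1)n}$.

Let $H$ be a subgroup for which $\lambda$ has no $(F,\epsilon)$-invariant vector.
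For each unit vector $\phi$ there is $s\in F\setminus\{1\}$ with $\norm{\lambda(s)\phi-\phi}\ge\epsilon$.
The parallelogram identity gives $\norm{\lambda(s)\phi+\phi}\le2-\epsilon^2/4$, hence $\norm{\lambda(\mu)\phi}\le\rho$.
By \eqref{eq:monotone},
\[
	4C^2(n+1)\norm{\lambda(\nu)}\le4C^2(k\ell+1)^2\rho^k<1.
\]
Corollary~\ref{cor:bounded} shows that $Q_H\le M$ on $I$, and therefore $\omega_H\le\omega-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\omega_H=\omega_G$, then by Theorem~\ref{thm:uniform} the representation $\lambda$ has $(F,\epsilon)$-invariant vectors for all $F$ and $\epsilon$.
Thus $H$ is co-amenable.
The converse is Theorem~\ref{thm:roblin} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
Let $(F,\epsilon)$ be a Kazhdan pair, so that every unitary representation of $G$ with an $(F,\epsilon)$-invariant vector has a non-zero invariant vector.
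Let $\eta$ be given by Theorem~\ref{thm:uniform}.
If $\omega_H>\omega_G-\eta$, then $\ell^2(H\backslash G)$ contains a non-zero constant function, so $H$ has finite index.
\end{proof}

\appendix

\section{The easy direction}\label{app}

We keep the standing assumptions and prove the remaining implication.
It goes back to Roblin \cite{Rob} for normal subgroups, and is proved in \cite{CDS} by estimating return probabilities of random walks.
We apply instead the Schur test to an orbital sum over $H$, a classical kind of test function in spectral geometry (compare \cite{RT}).

\begin{theo}\label{thm:roblin}
If $H$ is co-amenable in $G$, then $\omega_H=\omega_G$.
\end{theo}

\begin{lemm}\label{lem:conv}
For every $\tau\in(0,\omega)$ there is $C_\tau>0$ such that $f_\tau*f_\omega\le C_\tau f_\tau$.
\end{lemm}

\begin{proof}
Fix $g\in G$ and a geodesic $\gamma$ from $o$ to $go$.
For each integer $j\in[0,|g|]$, choose $x_j\in G$ such that $x_jo$ lies within distance $D$ of the point of $\gamma$ at distance $j$ from $go$.

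Let $x\in G$ and $r=\gro xg$.
Let $p$ be the point of $\gamma$ at distance $r$ from $o$.
Since $\gro{go}p=r$, inequality \eqref{eq:hyp} gives $\gro{xo}p\ge r-\delta$, that is, $d(xo,p)\le|x|-r+2\delta$.
Put $j=\lfloor|g|-r\rfloor$ and $c=x_j^{-1}x$.
With $D'=D+1+2\delta$, we get $|c|\le|x|-r+D'$.
As $|x^{-1}g|=|x|+|g|-2r$, it follows that
\[
	|x|\ge r+|c|-D'\qquad\text{and}\qquad|x^{-1}g|\ge|g|-r+|c|-D'.
\]
Hence
\[
	\tau|x|+\omega|x^{-1}g|\ge\tau|g|+(\omega-\tau)j+(\omega+\tau)(|c|-D').
\]
The pair $(j,c)$ determines $x$.
Summing over $x$, we obtain
\[
	(f_\tau*f_\omega)(g)\le e^{(\omega+\tau)D'}\,\frac{\mathcal P_G(\omega+\tau)}{1-e^{-(\omega-\tau)}}\,f_\tau(g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roblin}]
Assume that $\omega_H<\omega$ and pick $\tau\in(\omega_H,\omega)$.
The formula $w(Hg)=\sum_{h\in H}f_\tau(hg)$ defines a finite positive function on $Y$.
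Let $t\in I$ and $T=\lambda(f_t)$.
This is a symmetric matrix with non-negative entries, so it also acts on non-negative functions.
Since $f_t\le f_\omega$, Lemma~\ref{lem:conv} gives
\[
	Tw(Hg)=\sum_{h\in H}(f_\tau*f_t)(hg)\le C_\tau\,w(Hg).
\]
For $\phi\in\ell^2(Y)$, the Cauchy--Schwarz inequality yields $|T\phi|^2\le(Tw)\,T(|\phi|^2/w)$ pointwise.
Summing over $Y$ and using the symmetry of $T$, we get
\[
	\norm{T\phi}^2\le C_\tau\sum_Yw\,T\bigl(|\phi|^2/w\bigr)=C_\tau\sum_Y(Tw)\,|\phi|^2/w\le C_\tau^2\norm\phi^2.
\]
Thus $Q_H\le C_\tau$ on $I$.

Since $H$ is co-amenable, the second inequality in \eqref{eq:bounds} is an equality, so $Q_H=\mathcal P_G=Q_G$.
Proposition~\ref{prop:gap}, applied to the subgroup $G$ itself, now gives $\omega_G<\omega_G$, a contradiction.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AL} G.~N. Arzhantseva and I.~G. Lysenok, Growth tightness for word hyperbolic groups, \emph{Math. Z.} 241 (2002), 597--611.

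\bibitem{Bou} K. Boucher, Spectral gaps, critical exponents and representations of negatively curved groups, arXiv:2401.16962.

\bibitem{Bro} R. Brooks, The bottom of the spectrum of a Riemannian covering, \emph{J. Reine Angew. Math.} 357 (1985), 101--114.

\bibitem{Coh} J.~M. Cohen, Cogrowth and amenability of discrete groups, \emph{J. Funct. Anal.} 48 (1982), 301--309.

\bibitem{Cor} K. Corlette, Hausdorff dimensions of limit sets I, \emph{Invent. Math.} 102 (1990), 521--541.

\bibitem{CDS} R. Coulon, F. Dal'Bo and A. Sambusetti, Growth gap in hyperbolic groups and amenability, \emph{Geom. Funct. Anal.} 28 (2018), 1260--1320; arXiv:1709.07287.

\bibitem{CDST} R. Coulon, R. Dougall, B. Schapira and S. Tapie, Twisted Patterson--Sullivan measures and applications to amenability and coverings, \emph{Mem. Amer. Math. Soc.} (2025); arXiv:1809.10881.

\bibitem{DS} R. Dougall and R. Sharp, Amenability, critical exponents of subgroups and growth of closed geodesics, \emph{Math. Ann.} 365 (2016), 1359--1377.

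\bibitem{Eym} P. Eymard, \emph{Moyennes invariantes et repr\'esentations unitaires}, Lecture Notes in Math. 300, Springer, 1972.

\bibitem{GH} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. 83, Birkh\"auser, 1990.

\bibitem{Gri} R.~I. Grigorchuk, Symmetrical random walks on discrete groups, in \emph{Multicomponent random systems}, Dekker, 1980, 285--325.

\bibitem{Gro} M. Gromov, Hyperbolic groups, in \emph{Essays in group theory}, Springer, 1987, 75--263.

\bibitem{GO} L.~J. Guibas and A.~M. Odlyzko, String overlaps, pattern matching, and nontransitive games, \emph{J. Combin. Theory Ser. A} 30 (1981), 183--208.

\bibitem{Hut} T. Hutchcroft, Percolation on hyperbolic graphs, \emph{Geom. Funct. Anal.} 29 (2019), 766--810.

\bibitem{Kes} H. Kesten, Full Banach mean values on countable groups, \emph{Math. Scand.} 7 (1959), 146--156.

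\bibitem{Rob} T. Roblin, Un th\'eor\`eme de Fatou pour les densit\'es conformes avec applications aux rev\^etements galoisiens en courbure n\'egative, \emph{Israel J. Math.} 147 (2005), 333--357.

\bibitem{RT} T. Roblin and S. Tapie, Exposants critiques et moyennabilit\'e, in \emph{G\'eom\'etrie ergodique}, Monogr. Enseign. Math. 43, 2013, 61--92.

\bibitem{Sla} G. Slade, \emph{The lace expansion and its applications}, Lecture Notes in Math. 1879, Springer, 2006.

\bibitem{Sta} M. Stadlbauer, An extension of Kesten's criterion for amenability to topological Markov chains, \emph{Adv. Math.} 235 (2013), 450--468.

\bibitem{Yan} W. Yang, Statistically convex-cocompact actions of groups with contracting elements, \emph{Int. Math. Res. Not.} 2019, no.~23, 7259--7323.

\end{thebibliography}

\end{document}
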